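\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent\textit{Proof: }}{~\hfill\rule{2mm}{3mm}\vspace{.2in}}

\def\Rbb{\mathbb{R}}
\def\ov{\overline}
\def\wtil{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Biclosed Sets and Bruhat Paths\\ in Infinite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dyer conjectured that the join of two biclosed sets of roots consists of the roots whose reflections can be reached by a Bruhat path with labels in the union of the two sets. This was recently proved for finite Coxeter groups, and for bounded joins in any Coxeter group. We show that it is false in general, already for two inversion sets in type $\wtil A_2$. By lifting biclosed sets from flats of rank three, we prove that it fails in every infinite irreducible Coxeter group of finite rank at least four. We also decide it in rank three, except for the infinite triangle groups of types $(2,4,4)$ and $(2,3,m)$.
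\end{abstract}

\section{Introduction}

To join two permutations in the weak order, one takes the transitive closure of the union of their inversion sets. A single step of this closure, which passes from $\{i,j\}$ and $\{j,k\}$ to $\{i,k\}$ for $i<j<k$, can be seen in the Bruhat order. Start from the identity and exchange the values $i,j$, then the values $j,k$, and then the values $i,j$ again. Each exchange increases the number of inversions, and the result is the transposition $(i\ k)$.

Both points of view make sense for a Coxeter system $(W,S)$, which we always assume to have finite rank. A set $X$ of positive roots is \emph{2-closed} if it contains every root in the cone spanned by any two of its elements. We write $\ov X$ for the smallest 2-closed set containing $X$. A set is \emph{biclosed} if both it and its complement in $\Phi^+$ are 2-closed. Inversion sets of elements of $W$ are biclosed, and so are initial sections of reflection orders.

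An \emph{$X$-path} to $w\in W$ is a sequence $e=w_0,w_1,\ldots,w_n=w$ of strictly increasing length with $w_i=s_{\xi_i}w_{i-1}$ and $\xi_i\in X$ for all $i$. The roots $\xi_i$ are its \emph{labels}. Put
$$R(X)=\{\theta\in\Phi^+:\ \mbox{there is an $X$-path to } s_\theta\}.$$
Since reflections are involutions, multiplying on the right instead of the left gives the same set. Dyer proposed the following formula in 2011.

\begin{conjecture}[{\cite[\S2.8]{dyer:weak}; see also \cite[Conjecture 1.1]{gpx}}]\label{conj}
If $A$ and $B$ are biclosed, then $R(A\cup B)$ is their join in the poset of biclosed sets.
\end{conjecture}

Biagioli and Perrone \cite{bp} established special cases in finite type. Dermenjian \cite{derm} showed that iterating $R$ computes the join of two group elements whenever it exists in $W$. Conjecture \ref{conj} was proved for all finite Coxeter groups by Lim \cite{lim} and by Gao, Peng, and Xu \cite{gpx}. The latter authors proved it in any Coxeter group when $A\cup B$ is contained in an inversion set, and they left the unbounded case open. We settle that case in the negative.

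\begin{theorem}\label{thm_small}
Let $W$ be of type $\wtil A_2$, with simple roots $\alpha,\beta,\gamma$ and $\delta=\alpha+\beta+\gamma$. Let $A=\{\alpha\}$ and $B=\{\beta,\beta+\gamma\}$ be the inversion sets of $s_\alpha$ and $s_\beta s_\gamma$. For every $n\geq1$, the root $\beta+n\delta$ lies in $\ov{A\cup B}$ but not in $R(A\cup B)$.
\end{theorem}

Here the join of $A$ and $B$ exists, since biclosed sets form a lattice in affine type \cite{bs} and in rank three \cite{bdhmms}. It is the formula that fails. Our results do not contradict Dyer's separate conjecture that biclosed sets always form a lattice.

Our main theorem shows that such failure is the rule for infinite groups. Call a Coxeter system \emph{exceptional} if it has rank three and the products of its pairs of generators have orders $(2,4,4)$, or $(2,3,m)$ with $6\leq m\leq\infty$.

\begin{theorem}\label{thm_main}
Suppose that no irreducible component of $(W,S)$ is exceptional. Then Conjecture \ref{conj} holds for $W$ if and only if every irreducible component is finite or infinite dihedral. When it does not hold, there are initial sections $A,B$ of reflection orders such that $R(A\cup B)$ is not 2-closed.
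\end{theorem}

In particular, an irreducible Coxeter group of rank at least four satisfies the conjecture if and only if it is finite. The finite case of Theorem \ref{thm_main} is the result of \cite{gpx,lim}; our contribution is the converse. We do not determine whether the exceptional groups satisfy the formula.

For many groups, the counterexample can be taken to be a pair of group elements.

\begin{theorem}\label{thm_elements}
Suppose that $W$ has an infinite, irreducible, non-exceptional standard parabolic subgroup which either has rank three or is affine of rank at least four. Then there are $u,v\in W$ whose inversion sets $A,B$ have the property that $R(A\cup B)$ is not 2-closed. This applies to every infinite irreducible group of rank at least three that is simply laced or right-angled.
\end{theorem}

Our approach has parallels with McConville's treatment of biclosed sets in hyperplane arrangements \cite{mcc}, which extends Dyer's description of joins by 2-closure \cite[Theorem 1.5]{dyer:weak}. There, membership in a join is certified in subarrangements of rank two, and biclosed sets are compared with their localizations at a flat. We use rank two certificates to force a root into the join, and we show that every Bruhat path to its reflection is confined to a flat of rank three. It then remains to analyze paths in rank three and to find a suitable flat in each group.

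Section \ref{sec_roots} collects the facts about root systems that we need. Section \ref{sec_paths} localizes Bruhat paths, and Section \ref{sec_biclosed} lifts biclosed sets. The rank three obstruction is given in Section \ref{sec_triangle}. We prove Theorems \ref{thm_small} and \ref{thm_elements} in Section \ref{sec_affine}, and Theorem \ref{thm_main} in Section \ref{sec_indefinite}.

\section{Root Systems}\label{sec_roots}

We refer to \cite{bb,hum} for background. Let $V$ be the standard geometric representation of $W$, with invariant form $\la\cdot,\cdot\ra$ and root system $\Phi=\Phi^+\sqcup\Phi^-$. The simple roots form a basis of $V$. Every root $\xi$ satisfies $\la\xi,\xi\ra=1$, and $s_\xi(v)=v-2\la\xi,v\ra\xi$. The \emph{height} $\hgt\in V^*$ is the functional taking the value $1$ on each simple root. The \emph{inversion set} of $w$ is
$$N(w)=\{\xi\in\Phi^+:\ w^{-1}\xi\in\Phi^-\}=\{\xi\in\Phi^+:\ \ell(s_\xi w)<\ell(w)\}.$$

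A \emph{flat} is a subspace $U\subseteq V$ spanned by roots, and its \emph{rank} is its dimension. Let $W_U$ be the group generated by the reflections in the roots of $U$, and put
$$\Pi_U=\{\alpha\in\Phi^+\cap U:\ N(s_\alpha)\cap U=\{\alpha\}\}.$$
The theory of reflection subgroups gives the following.

\begin{proposition}[Deodhar \cite{deo}, Dyer \cite{dyer:subgroups}]\label{prop_subgroup}
Let $U$ be a flat.
\begin{enumerate}
\item The reflections $s_\alpha$, $\alpha\in\Pi_U$, are Coxeter generators of $W_U$. For $w\in W_U$, such a generator $s_\alpha$ is a left descent of $w$ in this Coxeter system if and only if $\alpha\in N(w)$.
\item Every root in $\Phi^+\cap U$ is a nonnegative combination of $\Pi_U$.
\item For distinct $\alpha,\beta\in\Pi_U$, either $s_\alpha s_\beta$ has finite order $m$ and $\la\alpha,\beta\ra=-\cos(\pi/m)$, or it has infinite order and $\la\alpha,\beta\ra\leq-1$.
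\end{enumerate}
\end{proposition}

We say that $\varphi\in V^*$ \emph{defines} the flat $U$ if $\Phi\cap\ker\varphi=\Phi\cap U$. Since $\Phi$ is countable, a generic functional vanishing on $U$ defines $U$.

We compute descents using Tits' solution of the word problem \cite[Theorem 3.3.1]{bb}. A word is reduced unless braid moves transform it into a word with two equal adjacent letters, and any two reduced words of an element are related by braid moves.

\section{Bruhat Paths}\label{sec_paths}

The next lemma is a form of the familiar computation of $\rho-w\rho$; compare \cite{dyer:cones}. We give a proof that allows the bilinear form to be degenerate. Let $\sigma(w)$ be the sum of the roots in $N(w)$.

\begin{lemma}\label{lem_sigma}
For $w\in W$ and $\xi\in\Phi$, we have
$$\sigma(s_\xi w)=\sigma(w)+\hgt(w^{-1}\xi)\,\xi.$$
\end{lemma}

\begin{proof}
If $\alpha$ is a simple root, then $N(s_\alpha w)-\{\alpha\}=s_\alpha(N(w)-\{\alpha\})$, and $\alpha$ lies in exactly one of $N(w)$ and $N(s_\alpha w)$. Hence $\sigma(s_\alpha w)=\alpha+s_\alpha\sigma(w)$. By induction,
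$$\sigma(xw)=\sigma(x)+x\sigma(w)\qquad(x,w\in W).$$

We claim that $\sigma(s_\xi)=\hgt(\xi)\xi$ for every root $\xi$. This is clear for simple roots. If it holds for $\eta$, and $\xi=s_\alpha\eta$ with $\alpha$ simple, then
$$\sigma(s_\xi)=\sigma(s_\alpha s_\eta s_\alpha)=\alpha+\hgt(\eta)\xi-s_\xi\alpha=\big(\hgt(\eta)+2\la\alpha,\xi\ra\big)\xi=\hgt(\xi)\xi.$$
This proves the claim. The lemma follows on writing $s_\xi w=ws_{w^{-1}\xi}$.
\end{proof}

\begin{corollary}\label{cor_cone}
If an $X$-path to $s_\theta$, $\theta\in\Phi^+$, has labels $\xi_1,\ldots,\xi_n$, then $\theta=\sum c_i\xi_i$ with every $c_i>0$. Consequently, if $\varphi$ defines a flat $U$ containing $\theta$ and $\varphi\leq0$ on $X$, then all labels of the path lie in $U$.
\end{corollary}

\begin{proof}
Lemma \ref{lem_sigma} gives $\hgt(\theta)\theta=\sum\hgt(w_{i-1}^{-1}\xi_i)\xi_i$. Each root $w_{i-1}^{-1}\xi_i$ is positive because lengths increase along the path. For the second statement, apply $\varphi$.
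\end{proof}

We also recover a standard finiteness property.

\begin{corollary}\label{cor_discrete}
A bounded subset of $V$ contains only finitely many roots.
\end{corollary}

\begin{proof}
A positive root $\xi$ has $1=\la\xi,\xi\ra\leq\hgt(\xi)^2$, so $\hgt(\xi)\geq1$. It follows that $\ell(s_\theta)\leq\hgt(\sigma(s_\theta))=\hgt(\theta)^2$ for every root $\theta$.
\end{proof}

\section{Biclosed Sets}\label{sec_biclosed}

A \emph{reflection order} is a total order on $\Phi^+$ in which each root in the cone spanned by two others lies between them. Its initial sections are biclosed. The lexicographic construction of reflection orders from \cite{dyer:hecke} lets us lift inversion sets from a flat.

\begin{lemma}\label{lem_lift}
Let $\varphi$ define the flat $U$, and let $u\in W_U$. Then
$$N_\varphi(u)=\{\xi\in\Phi^+:\ \varphi(\xi)<0\}\cup(N(u)\cap U)$$
is an initial section of a reflection order.
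\end{lemma}

\begin{proof}
Put $\psi=\hgt\circ\,u^{-1}$, and let $x_1,\ldots,x_r$ be a basis of $V^*$. Order the positive roots $\xi$ lexicographically by the value of $(\varphi,\psi,x_1,\ldots,x_r)$ at $\xi/\hgt(\xi)$. After this normalization, a root in the cone of two others is a convex combination of them. So the order is a reflection order. The set $N_\varphi(u)$ consists of the positive roots at which $(\varphi,\psi)$ is lexicographically less than $(0,0)$, so it is an initial section.
\end{proof}

We next record the positive half of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_positive}
Conjecture \ref{conj} holds if every irreducible component of $W$ is finite or infinite dihedral.
\end{proposition}

\begin{proof}
The cone spanned by two roots from different components contains no further root. Thus the poset of biclosed sets is the product of the posets for the components. By Corollary \ref{cor_cone}, the labels of a path to $s_\theta$ belong to the component of $\theta$. We may therefore assume that $W$ is irreducible. The finite case is proved in \cite{gpx,lim}.

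Let $W$ be infinite dihedral. Its biclosed sets are the initial and final segments of $\Phi^+$ in the angular order from one simple root to the other. Let $X=A\cup B$. If $X$ contains both simple roots, then $A\vee B=\Phi^+$, and reduced words show that $R(X)=\Phi^+$. Otherwise $A$ and $B$ are nested, so $X=A\vee B$. In this case $X$ contains every root in its cone, and Corollary \ref{cor_cone} gives $R(X)=X$.
\end{proof}

Paths with one step show that $X\subseteq R(X)$ for every $X$. So to prove that $R(X)$ is not 2-closed, it is enough to find a root in $\ov X-R(X)$.

\section{Triangle Groups}\label{sec_triangle}

Let $U$ be a flat, and let $\alpha,\beta,\gamma$ be distinct elements of $\Pi_U$. We write $a,b,c$ for their reflections, and $m_{ab},m_{bc},m_{ac}$ for the orders of $ab,bc,ac$. These orders may be infinite.

\begin{definition}\label{def_triple}
The triple $(\alpha,\beta,\gamma)$ is \emph{obstructing} if one of the following holds.
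\begin{enumerate}
\item[(T1)] All of $m_{ab},m_{bc},m_{ac}$ are at least $3$.
\item[(T2)] $m_{ac}=2$, $m_{ab}\geq4$, and $m_{bc}\geq5$.
\end{enumerate}
\end{definition}

Put $\tau=b\gamma$. By the definition of $\Pi_U$, each of $a,b,c$ negates its own root and permutes the other positive roots of $U$. Hence
\begin{equation}\label{eq_inv}
N(a)\cap U=\{\alpha\},\qquad N(bc)\cap U=\{\beta,\tau\}.
\end{equation}

\begin{proposition}\label{prop_triangle}
Let $(\alpha,\beta,\gamma)$ be obstructing, and let $X_0=\{\alpha,\beta,\tau\}$. Then there is a root $\theta\in U$ that lies in $\ov{X_0}$ but not in $R(X_0)$.
\end{proposition}

\begin{proof}
The roots $b\alpha$ and $ba\beta$ lie in the cone of $\alpha$ and $\beta$, since $m_{ab}\geq3$. The root
$$ba\gamma=\tau-2\la\alpha,\gamma\ra\,b\alpha$$
lies in the cone of $\tau$ and $b\alpha$. Since $m_{bc}\geq3$, the root $bc\beta$ lies in the cone of $\beta$ and $\gamma$. Therefore $babc\beta$ lies in the cone of $ba\beta$ and $ba\gamma$. It follows that $ba\gamma$ and $babc\beta$ belong to $\ov{X_0}$. We take
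$$\begin{array}{lll}
\theta=ba\gamma,&s_\theta=bacab&\mbox{in case (T1)},\\
\theta=babc\beta,&s_\theta=babcbcbab&\mbox{in case (T2)}.
\end{array}$$

Call $s_\xi w$ a \emph{predecessor} of $w$ if $\xi\in X_0\cap N(w)$. We must show that repeatedly taking predecessors of $s_\theta$ never produces $e$. Let $D(w)$ be the set of left descents of $w\in\la a,b,c\ra$. Note that $w^{-1}\tau=(bw)^{-1}\gamma$ and $s_\tau=bcb$. By Proposition \ref{prop_subgroup}(1), the predecessors of $w$ are therefore
$$aw\ \mbox{ if }a\in D(w),\qquad bw\ \mbox{ if }b\in D(w),\qquad bcbw\ \mbox{ if }c\in D(bw).$$
In each of four cases, we list a set of elements that contains $s_\theta$, omits $e$, and contains all predecessors of its members. The first column gives all reduced words of $w$, so $D(w)$ is the set of first letters in that column.

\medskip
\noindent\emph{Case (T1) with $m_{ac}\geq4$.}
$$\begin{array}{l|c|l}
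w&c\in D(bw)&\mbox{predecessors}\\\hline
bacab&\mbox{no}&acab\\
acab&\mbox{no}&cab\\
cab&\mbox{no}&\mbox{none}
\end{array}$$

\noindent\emph{Case (T1) with $m_{ac}=3$.}
$$\begin{array}{l|c|l}
w&c\in D(bw)&\mbox{predecessors}\\\hline
bacab=bcacb&\mbox{yes}&acab,\ bacb\\
acab=cacb&\mbox{no}&cab\\
cab&\mbox{no}&\mbox{none}\\
bacb&\mbox{no}&acb\\
acb&\mbox{no}&cb\\
cb&\mbox{iff }m_{bc}=3&c\mbox{ if }m_{bc}=3,\mbox{ else none}\\
c&\mbox{no}&\mbox{none}
\end{array}$$

\noindent\emph{Case (T2) with $m_{bc}\geq6$.}
$$\begin{array}{l|c|l}
w&c\in D(bw)&\mbox{predecessors}\\\hline
babcbcbab&\mbox{no}&abcbcbab\\
abcbcbab&\mbox{no}&bcbcbab\\
bcbcbab&\mbox{yes}&cbcbab,\ cbab\\
cbcbab&\mbox{no}&\mbox{none}\\
cbab&\mbox{no}&\mbox{none}
\end{array}$$

\noindent\emph{Case (T2) with $m_{bc}=5$.} Here $[ac]$ stands for either $ac$ or $ca$.
$$\begin{array}{l|c|l}
w&c\in D(bw)&\mbox{predecessors}\\\hline
babcbcbab=b[ac]bcb[ac]b&\mbox{yes}&abcbcbab,\ babcb[ac]b\\
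abcbcbab=[ac]bcb[ac]b&\mbox{no}&bcbcbab\\
bcbcbab=cbcb[ac]b&\mbox{yes}&cbcbab,\ cbab\\
cbcbab&\mbox{yes}&cb[ac]b\\
cbab&\mbox{no}&\mbox{none}\\
babcb[ac]b&\mbox{no}&abcb[ac]b\\
abcb[ac]b&\mbox{no}&bcb[ac]b\\
bcb[ac]b&\mbox{yes}&cb[ac]b,\ [ac]b\\
cb[ac]b&\mbox{no}&\mbox{none}\\
{[ac]b}&\mbox{no}&cb\\
cb&\mbox{no}&\mbox{none}
\end{array}$$
Thus there is no $X_0$-path to $s_\theta$ in any of the cases.
\end{proof}

The obstruction survives when we add roots lying on one side of the flat.

\begin{corollary}\label{cor_obstruction}
Suppose that $\Pi_U$ contains an obstructing triple, and that $\varphi$ defines $U$. If $X\subseteq\Phi^+$ satisfies $X\cap U=X_0$ and $\varphi\leq0$ on $X$, then $R(X)$ is not 2-closed. In particular, this holds for the union of the initial sections $N_\varphi(a)$ and $N_\varphi(bc)$.
\end{corollary}

\begin{proof}
The root $\theta$ of Proposition \ref{prop_triangle} lies in $\ov{X_0}\subseteq\ov X$. By Corollary \ref{cor_cone}, an $X$-path to $s_\theta$ would be an $X_0$-path, so $\theta\notin R(X)$. The last statement follows from Lemma \ref{lem_lift} and (\ref{eq_inv}).
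\end{proof}

\begin{lemma}\label{lem_rank3}
If $W$ is infinite, irreducible, non-exceptional, and of rank three, then its simple roots can be ordered to form an obstructing triple.
\end{lemma}

\begin{proof}
If no two generators commute, then (T1) holds. Otherwise the orders are $(2,p,q)$ with $3\leq p\leq q$. Since $W$ is infinite, $1/p+1/q\leq1/2$. The cases $p=3$ and $p=q=4$ are exceptional, and all remaining cases satisfy (T2).
\end{proof}

\section{Affine Groups}\label{sec_affine}

Let $W$ be irreducible and affine. The radical of the form is spanned by a $W$-fixed vector $\delta$ of positive height. The functionals $f\in V^*$ with $f(\delta)=\hgt(\delta)$ form a Euclidean space, which the roots cut into alcoves \cite[Section 6.5]{hum}. The alcove of $w$ contains the point $\hgt\circ\,w^{-1}$, and $N(w)$ is the set of positive roots that are negative on this alcove.

We begin with Theorem \ref{thm_small}, whose proof is independent of the tables above.

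\medskip
\begin{proof}
Put $\tau=\beta+\gamma=\delta-\alpha$ and $X=\{\alpha,\beta,\tau\}$. Starting from $\beta$ and adding $\alpha$ and $\tau$ alternately produces only roots. Hence $\beta+n\delta\in\ov X$ for all $n\geq0$.

Represent a functional $f$ with $f(\delta)=3$ by the triple $(x,y,z)$ with $x+y+z=3$ and
$$f(\alpha)=x-y,\qquad f(\beta)=y-z.$$
The point associated with $e$ is $(2,1,0)$, and the point associated with $s_{\beta+n\delta}$ is $(2,-3n,1+3n)$. An $X$-path, read backwards, consists of the following moves.
$$\begin{array}{lll}
\alpha:&(x,y,z)\mapsto(y,x,z)&\mbox{if }x<y,\\
\tau:&(x,y,z)\mapsto(y+3,x-3,z)&\mbox{if }x>y+3,\\
\beta:&(x,y,z)\mapsto(x,z,y)&\mbox{if }y<z.
\end{array}$$
Let $n\geq1$. The initial point satisfies $x\leq2$ and $y\leq-1$. The first two moves preserve this pair of inequalities and fix $z$. To reach $(2,1,0)$ we must use the third move, and its first use makes $z$ negative. No move increases $z$, so $(2,1,0)$ is never reached.
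\end{proof}

\begin{proposition}\label{prop_affine}
Let $W$ be irreducible and affine of rank at least four. Then $\Pi_U$ contains an obstructing triple for some flat $U$. Moreover, there are $u,v\in W$ such that $R(N(u)\cup N(v))$ is not 2-closed.
\end{proposition}

\begin{proof}
The group $W$ is the affine Weyl group of an irreducible crystallographic root system $\Psi$ of rank at least three, whose span we identify with $V/\Rbb\delta$. The Dynkin diagram of $\Psi$ has a simple edge. The two corresponding simple roots span a plane that meets $\Psi$ in a subsystem of type $A_2$. Let $U$ be the preimage of this plane in $V$. The roots of $U$ define all walls of $W$ in the three directions of that subsystem. Thus $W_U$ is of type $\wtil A_2$, and $\Pi_U=\{\alpha,\beta,\gamma\}$ satisfies (T1).

Let $\varphi$ define $U$, so that $\varphi(\delta)=0$. For $g\in W_U$ and $t>0$, consider the point
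$$f=\hgt\circ\,g^{-1}+t\varphi.$$
For all but countably many $t$, it lies in the interior of the alcove of some $g'\in W$. Then $N(g')\cap U=N(g)\cap U$. A positive root with $\varphi>0$ can be negative at $f$ only if it belongs to the finite set $N(g)$. So for large $t$ we have $\varphi\leq0$ on $N(g')$.

Apply this construction to $g=a$ and $g=bc$ to obtain $u$ and $v$. By (\ref{eq_inv}), Corollary \ref{cor_obstruction} applies to $N(u)\cup N(v)$.
\end{proof}

We can now prove Theorem \ref{thm_elements}.

\medskip
\begin{proof}
For elements of a standard parabolic subgroup, inversion sets, their 2-closures, and paths with labels in them are the same in the subgroup as in $W$. We may therefore replace $W$ by the given subgroup. In rank three, take $u=a$ and $v=bc$, and apply Lemma \ref{lem_rank3} and Proposition \ref{prop_triangle} with $U=V$. The affine case is Proposition \ref{prop_affine}.

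The diagram of an infinite irreducible simply laced group contains an induced affine diagram of type $\wtil A_n$ ($n\geq2$), $\wtil D_n$, or $\wtil E_n$. An irreducible right-angled system of rank at least three has a standard parabolic subgroup of rank three in which at least two of the orders are infinite. These subgroups all satisfy the hypothesis.
\end{proof}

\section{Indefinite Groups}\label{sec_indefinite}

An irreducible Coxeter system is \emph{indefinite} if it is neither finite nor affine. All of its proper standard parabolic subgroups may be finite, so we have to look at more general flats. We start from a theorem of Edgar.

\begin{theorem}[\cite{edgar}]\label{thm_edgar}
An indefinite Coxeter group has a universal reflection subgroup of rank three. That is, there are positive roots $\rho_1,\rho_2,\rho_3$ with $\la\rho_i,\rho_j\ra\leq-1$ for $i\neq j$.
\end{theorem}

This does not yet give an obstructing triple. The flat spanned by the $\rho_i$ may contain many other roots, and its reflection group may be exceptional. In rank at least four, we avoid this by varying the flat around a fixed plane.

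\begin{proposition}\label{prop_indefinite}
If $W$ is indefinite of rank at least four, then there are a flat $U$ and distinct $\alpha,\beta,\gamma\in\Pi_U$ with $m_{ab}=m_{bc}=\infty$. In particular, this triple is obstructing.
\end{proposition}

\begin{proof}
Take $\rho_1,\rho_2,\rho_3$ as in Theorem \ref{thm_edgar}. If $x,y,z\geq1$ denote the negatives of $\la\rho_1,\rho_2\ra$, $\la\rho_2,\rho_3\ra$, $\la\rho_3,\rho_1\ra$, then
$$\la s_{\rho_1}\rho_2,\ s_{\rho_2}\rho_3\ra=y-2xz-4x^2y<-1,$$
and the same holds after permuting the indices cyclically. Replacing the three roots by $s_{\rho_1}\rho_2,\ s_{\rho_2}\rho_3,\ s_{\rho_3}\rho_1$, we may assume that $x,y,z>1$.

The Gram determinant $1-x^2-y^2-z^2-2xyz$ is negative. So $L=\Span(\rho_1,\rho_2,\rho_3)$ has signature $(2,1)$, and $V=L\oplus L^\perp$. The plane $P=\Span(\rho_2,\rho_3)$ has signature $(1,1)$. Hence $L\cap P^\perp$ is spanned by a vector $\nu$ with $\la\nu,\nu\ra=1$.

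We first construct a sequence of flats containing $P$. Since $\dim V\geq4$, both $L$ and $L^\perp$ are proper subspaces. By irreducibility, some simple root $\xi$ lies in neither of them. Its component $\xi''$ in $L^\perp$ is nonzero, and we may assume that the $\rho_i$ were numbered so that $\la\xi,\rho_1\ra\neq0$.

Let $Q=\Span(\rho_1,\rho_2)$ and $g=s_{\rho_1}s_{\rho_2}$. Then $g$ fixes $Q^\perp$ pointwise. On $Q$ it has isotropic eigenvectors $\eta_+,\eta_-$ with eigenvalues $\lambda,\lambda^{-1}$, where $\lambda>1$. The component of $\xi$ in $Q$ is nonzero. After replacing $g$ by $g^{-1}$ if necessary, we may assume that its $\eta_+$-coordinate is nonzero. Since $P\cap Q=\Rbb\rho_2$ is not isotropic, $\eta_+\notin P$, and so $\la\eta_+,\nu\ra\neq0$. Therefore the numbers
$$k_n=\la g^n\xi,\nu\ra$$
tend to infinity in absolute value. Pass to a subsequence on which they are distinct and nonzero.

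We have $g^n\xi\equiv k_n\nu+\xi''$ modulo $P$. Thus
$$U_n=P+\Rbb g^n\xi=P\oplus\Rbb\mu_n,\qquad\mbox{where}\quad \mu_n=\nu+k_n^{-1}\xi''\in P^\perp.$$
These are flats of rank three, any two of which intersect in $P$, and $\mu_n\to\nu$.

By Proposition \ref{prop_subgroup}(2), there are $\alpha,\beta\in\Pi_P$ that span $P$. Since $P$ has signature $(1,1)$, part (3) of that proposition gives $\la\alpha,\beta\ra<-1$. The set $N(s_\alpha)\cup N(s_\beta)$ is finite, and each of its elements outside $P$ lies in at most one $U_n$. It follows that $\alpha,\beta\in\Pi_{U_n}$ for all large $n$. For these $n$, choose $\gamma_n\in\Pi_{U_n}-P$, which is possible because $\Pi_{U_n}$ spans $U_n$. The roots $\gamma_n$ are pairwise distinct.

Suppose that $\la\gamma_n,\alpha\ra$ and $\la\gamma_n,\beta\ra$ both lie in $(-1,0]$ for all large $n$. Write $\gamma_n=\pi_n+r_n\mu_n$ with $\pi_n\in P$. The inner products of $\pi_n$ with $\alpha$ and $\beta$ are bounded and $P$ is nondegenerate, so the vectors $\pi_n$ are bounded. From
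$$1=\la\pi_n,\pi_n\ra+r_n^2\la\mu_n,\mu_n\ra,\qquad\la\mu_n,\mu_n\ra\to1,$$
we see that the numbers $r_n$ are bounded as well. Then the $\gamma_n$ form an infinite bounded set of roots, contrary to Corollary \ref{cor_discrete}.

By Proposition \ref{prop_subgroup}(3), some $\gamma=\gamma_n$ therefore has inner product at most $-1$ with $\alpha$ or with $\beta$. Exchanging these two roots if necessary, we obtain $m_{ab}=m_{bc}=\infty$ in the flat $U=U_n$. The triple satisfies (T2) if $m_{ac}=2$, and (T1) otherwise.
\end{proof}

We conclude with the proof of Theorem \ref{thm_main}.

\medskip
\begin{proof}
If every irreducible component is finite or infinite dihedral, apply Proposition \ref{prop_positive}. Otherwise some component is infinite, non-exceptional, and of rank at least three. Its span contains a flat $U$ such that $\Pi_U$ contains an obstructing triple. This follows from Lemma \ref{lem_rank3} in rank three, and from Propositions \ref{prop_affine} and \ref{prop_indefinite} in higher rank.

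Corollary \ref{cor_obstruction} now provides initial sections $A,B$ of reflection orders of $W$ for which $R(A\cup B)$ is not 2-closed. This set is not biclosed, so it is not the join of $A$ and $B$.
\end{proof}

\end{document}
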